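# Algebraic Models for Formal Neighborhoods with Ample Normal Bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a smooth projective variety of dimension at least two, in characteristic zero. A formal neighborhood of $Y$ with ample normal bundle is algebraizable if its codimension is one. We treat the algebraization and convergence problems in arbitrary codimension when $Y$ moves freely, as it does whenever the normal bundle is globally generated and has vanishing $H^1$. Every such neighborhood is the leaf space of a foliation given by finitely many algebraic data: a Lie algebroid on an affine variety, a projective family, and a subalgebroid. Over $\mathbb C$ it therefore converges. It need not be algebraizable, even when $Y$ is a projective space.

**Contents.** 1. Notation and main theorems. 2. Examples and applications. 3. Versal families of formal neighborhoods. 4. The Lie algebroid of a free neighborhood. 5. Convergence.

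## 1. Notation and main theorems.

Throughout, $k$ is an algebraically closed field of characteristic $0$, and $Y$ is a smooth connected projective $k$-variety of dimension $d$. A *base ring* is a noetherian local $k$-algebra with residue field $k$. Homomorphisms of base rings are local.

Let $V$ be a smooth proper scheme over a base ring $B$. A *formal neighborhood* of $V$, of codimension $r$, is a formal $B$-scheme $\mathfrak V\supset V$ such that the inclusion is locally isomorphic to
$$\operatorname{Spec}S\subset \operatorname{Spf}S[[x_1,\dots,x_r]].$$
Replacing $S[[x]]$ by $S[x]/(x)^{n+1}$ defines *neighborhoods of order $n\ge1$*. By smoothness, a formal neighborhood amounts to a compatible sequence $V_1\subset V_2\subset\cdots$ of these, and base change is performed order by order. If $I$ is the ideal of $V$, the *normal bundle* is $N_V:=(I/I^2)^\vee$. The sheaf $T_{\mathfrak V/B}$ of $B$-derivations of $\mathcal O_{\mathfrak V}$ is locally free. Derivations lower the $I$-adic order by at most one, so they are automatically continuous.

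Let $\mathfrak X$ be a formal neighborhood of $Y$ over $k$, with normal bundle $N$. It is *algebraizable* if it is the completion of a variety along $Y$. For $k=\mathbb C$, it is *convergent* if its analytification is the completion of a complex manifold along $Y$.

For an artinian base ring $A$, let $\operatorname{Hilb}(A)$ be the set of $A$-flat closed subschemes $W\subset\mathfrak X\otimes_kA$ with closed fiber $Y$. The ideal of such a $W$ is locally generated by liftings of $x_1,\dots,x_r$. Hence $W$ is smooth over $A$, and $\mathfrak X\otimes_kA$ is a formal neighborhood of $W$. As usual, $\operatorname{Hilb}(k[\varepsilon])=H^0(Y,N)$, and obstructions to lifting lie in $H^1(Y,N)$, cf. [Ko].

We call $Y$ **free** in $\mathfrak X$ if $N$ is globally generated and $\operatorname{Hilb}(A')\to\operatorname{Hilb}(A)$ is surjective for every surjection $A'\to A$. Thus if $N$ is globally generated and $H^1(Y,N)=0$, then $Y$ is free in *every* formal neighborhood with normal bundle $N$.

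**1.1.** Neighborhoods with positive normal bundle were studied by Griffiths [Gr], and in algebraic terms by Hartshorne [H2] and Gieseker [Gi]. If $N$ is ample, the field $K(\mathfrak X)$ of formal rational functions has transcendence degree at most $d+r$. If also $d\ge2$, then $\mathfrak X$ is determined by a neighborhood of finite order. The theorems on the formal principle in [CG], [Hi] and [Hw] give conditions under which a formal neighborhood comes from *at most one* analytic germ.

These results do not say whether an abstractly given $\mathfrak X$ comes from an analytic or algebraic object at all. For $r=1$ and $d\ge2$ it is well known that it does, because sections of the powers of $\mathcal O_{\mathfrak X}(Y)$ embed $\mathfrak X$ in a projective space. For $r>1$ that line bundle is not available. For curves there are functional moduli [Mi], and neighborhoods without meromorphic functions [FLL].

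Our subject is the case $d\ge2$, with $r$ arbitrary. To state the result we need to describe the algebraic data which occur.

**1.2.** A *Lie algebroid* on a smooth affine variety $M$ is a finite projective $\mathcal O(M)$-module $\mathfrak g$ with a $k$-Lie bracket and a bracket-preserving $\mathcal O(M)$-linear map $\mathfrak g\to T_M$, the *anchor*, such that
$$[\xi,f\eta]=f[\xi,\eta]+\xi(f)\eta.$$
Only a neighborhood of one point $m\in M$ will matter, so we take $\mathfrak g$ to be free, with basis $\xi_1,\dots,\xi_s$.

For a smooth map $p\colon Z\to M$, set
$$\mathcal H:=T_Z\times_{p^*T_M}p^*\mathfrak g .$$
Its sections are the pairs $(\partial,\sum h_i\xi_i)$ with $h_i\in\mathcal O_Z$ and with $\partial$ a vector field acting on $\mathcal O(M)$ as $\sum h_i\xi_i$. The bracket of this pair with $(\partial',\sum h'_i\xi_i)$ is
$$\Bigl([\partial,\partial'],\ \sum_{i,j}h_ih'_j[\xi_i,\xi_j]+\sum_i(\partial h'_i-\partial'h_i)\,\xi_i\Bigr).\tag{1.2.1}$$

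**Definition 1.2.2.** An *algebraic model* for a neighborhood of $Y$ consists of:

- a pointed smooth affine variety $(M,m)$ with a Lie algebroid $\mathfrak g$;
- a smooth projective map $p\colon Z\to M$ with $p^{-1}(m)=Y$;
- a subbundle $\mathcal F\subset\mathcal H$, closed under the bracket, which projects isomorphically onto a subbundle of $p^*\mathfrak g$.

A *frame* for $(\mathfrak g,m)$ consists of a local homomorphism $\Phi\colon\mathcal O_{M,m}\to R\cong k[[t_1,\dots,t_s]]$ and an $\mathcal O(M)$-linear, bracket-preserving map $\xi\mapsto\tilde\xi$ from $\mathfrak g$ to $\operatorname{Der}_kR$, such that
$$\tilde\xi\circ\Phi=\Phi\circ\xi\qquad\text{and}\qquad R\otimes_{\mathcal O(M)}\mathfrak g\xrightarrow{\ \sim\ }\operatorname{Der}_kR .$$
A frame is unique up to isomorphism (Lemma 5.1), so it adds nothing to the algebraic data. Frames always exist, by Cartan's form of Lie's third theorem [Br], but we will construct ours directly.

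Given a model and a frame, let $\mathfrak Z$ be the completion of $Z\times_M\operatorname{Spec}R$ along its closed fiber $Y$. A section $(\partial,\sum h_i\xi_i)$ of $\mathcal H$ acts on $\mathcal O_{\mathfrak Z}$ as the derivation
$$f\otimes g\longmapsto\partial f\otimes g+\sum_i h_if\otimes\tilde\xi_ig\qquad(f\in\mathcal O_Z,\ g\in R).\tag{1.2.3}$$
The *realization* of the model is the leaf space of $\mathcal F$ on $\mathfrak Z$. This means the space $Y$ together with the sheaf of *first integrals*, i.e., of sections of $\mathcal O_{\mathfrak Z}$ annihilated by $\mathcal F$.

Here is the **first main result**, proved in §4.

**Theorem 1.** *Let $d\ge2$, and let $\mathfrak X$ be a formal neighborhood of $Y$ with ample normal bundle, in which $Y$ is free. Then $\mathfrak X$ is isomorphic to the realization of an algebraic model.*

*The model can be chosen so that the anchor at $m$ has kernel $H^0(\mathfrak X,T_{\mathfrak X})$, and is surjective if $H^1(\mathfrak X,T_{\mathfrak X})=0$.*

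When $\mathfrak X$ has no nonzero vector fields, the conclusion can be stated in terms of ordinary algebraic foliations, see Corollary 2.2.

**1.3.** A frame is obtained by solving ordinary differential equations with algebraic coefficients. This leads to the **second main result**, proved in §5.

**Theorem 2.** *Under the hypotheses of Theorem 1, with $k=\mathbb C$, the formal neighborhood $\mathfrak X$ is convergent. In particular, if $d\ge2$ and $N$ is an ample, globally generated bundle with $H^1(Y,N)=0$, then every formal neighborhood of $Y$ with normal bundle $N$ is convergent.*

No curvature condition is imposed on $N$. On the other hand, "convergent" cannot be improved to "algebraizable."

**Theorem 3.** *For every $Y$ of dimension $d\ge1$ and every $r\ge d$, there is a formal neighborhood $\mathfrak X$ of $Y$, of codimension $r$ and with ample normal bundle, such that $K(\mathfrak X)=k$. In particular, $\mathfrak X$ is not algebraizable. For $Y=\mathbb P^d$ one can choose $\mathfrak X$ so that $Y$ is free in it.*

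**1.4.** The proof of Theorem 1 has two steps. First, the pair $Y\subset\mathfrak X$ has a versal deformation over a ring $B$ essentially of finite type (Proposition 3.4). This is a relative form of the finite determinacy in [Gr] and [Gi].

Second, moving $Y$ inside the fixed $\mathfrak X$ traces out a formal subscheme of $\operatorname{Spec}B$, which there is no reason to expect to be algebraic. We show that its infinitesimal motions are nevertheless corepresented by a finite $B$-module (Proposition 4.1.1). The dual of that module, restricted to the Zariski closure, is $\mathfrak g$.

Studying a neighborhood through a geometric structure on the space of deformations of $Y$ is the method of Hwang [Hw]. Describing a structure of finite type by a Lie algebroid on the space of its invariants goes back to Cartan, see [Br] and [FS].

Freeness is a real restriction: a subvariety with ample normal bundle need not move at all [FL]. Propositions 3.4 and 4.1.1 hold without it, but we prove nothing about convergence in that generality.

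## 2. Examples and applications.

We prove Theorem 3, which is independent of the later sections, and then restate a special case of Theorem 1.

**2.1.** (Proof of Theorem 3.) The examples are leaf spaces of linear vector fields. Such leaf spaces were used in [LV] to construct compact non-Kähler manifolds; see also [Bo] for transversals to algebraic foliations in general.

Embed $Y$ in $P:=\mathbb P^n$, where $n=d+r+1\ge2d+1$. The bundle $N_{Y/P}$ has rank $r+1>d$ and is generated by the global vector fields of $P$. So the vector fields nowhere tangent to $Y$ form a dense open subset of $H^0(P,T_P)$.

Since $k$ has infinite dimension over $\mathbb Q$, the diagonalizable matrices whose eigenvalues are linearly independent over $\mathbb Q$ are Zariski dense. Hence there is a vector field $\xi$, nowhere tangent to $Y$, which in suitable affine coordinates is
$$\xi=\sum_{i=1}^n\lambda_iw_i\,\partial/\partial w_i,$$
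with $\lambda_1,\dots,\lambda_n$ linearly independent over $\mathbb Q$.

Let $\widehat P$ be the completion of $P$ along $Y$, and let $\mathcal O_{\mathfrak X}\subset\mathcal O_{\widehat P}$ be the kernel of $\xi$. Locally there is a function $u$ vanishing on $Y$ such that $\xi(u)$ is a unit. Put $\delta:=\xi/\xi(u)$. The Taylor map
$$f\longmapsto\sum_{j\ge0}(-u)^j\delta^j(f)/j!$$
identifies $\mathcal O_{\widehat P}/(u)$ with $\mathcal O_{\mathfrak X}$, and gives $\mathcal O_{\widehat P}=\mathcal O_{\mathfrak X}[[u]]$. So $\mathfrak X$ is a formal neighborhood of $Y$ with normal bundle $N=N_{Y/P}/\mathcal O_Y\xi$. As a quotient of $T_P|_Y$, this bundle is ample and globally generated.

By Hironaka and Matsumura [HM], $K(\widehat P)=k(P)$, because $Y$ is connected and of positive dimension. Thus every nonzero element of $K(\mathfrak X)$ is a quotient $F/G$ of coprime polynomials in the $w_i$, with $\xi(F/G)=0$. By coprimality and comparison of degrees, $\xi F=cF$ and $\xi G=cG$ for some $c\in k$. Distinct monomials are eigenvectors of $\xi$ with distinct eigenvalues, so $F/G$ is constant.

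Finally, if $Y=\mathbb P^d$ is embedded linearly, then $N=\mathcal O(1)^{r+1}/\mathcal O$. So $H^1(Y,N)=0$, and $Y$ is free. ∎

For $r=d$ this last example has normal bundle $T_{\mathbb P^d}$.

**Corollary 2.2.** *In Theorem 1, suppose that $H^0(\mathfrak X,T_{\mathfrak X})=0$. Then there are a smooth quasi-projective variety $Z\supset Y$ and regular algebraic foliations $\mathcal F\subset\mathcal H\subset T_Z$ such that $Y$ is tangent to $\mathcal H$, and $\mathfrak X$ is the leaf space of $\mathcal F$ on the formal leaf of $\mathcal H$ along $Y$.*

*If also $H^1(\mathfrak X,T_{\mathfrak X})=0$, one can take $\mathcal H=T_Z$, so that $\mathfrak X$ is the leaf space of $\mathcal F$ on the completion of $Z$ along $Y$.*

*Proof.* The anchor is injective at $m$. After shrinking $M$, therefore, $\mathfrak g$ is a regular foliation on $M$, and $\mathcal H\subset T_Z$ is its inverse image. The map induced by $\Phi$ on cotangent spaces is dual to the anchor at $m$, so $\widehat{\mathcal O}_{M,m}\to R$ is surjective. It identifies $\operatorname{Spf}R$ with the formal leaf of $\mathfrak g$ through $m$, and hence $\mathfrak Z$ with the formal leaf of $\mathcal H$ along $Y$. If the anchor is also surjective, then $\mathfrak g=T_M$. ∎

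## 3. Versal families of formal neighborhoods.

In this section we build a versal deformation of $Y\subset\mathfrak X$ one order at a time. Ampleness ensures that only finitely many orders contribute new parameters.

**3.1.** Let $C^\bullet$ be the alternating Čech complex, for a finite affine cover, of a $B$-flat coherent sheaf on a proper scheme over a base ring $B$. By [Mu, §5] there are a bounded complex $P^\bullet$ of finite free $B$-modules, zero in negative degrees, and a map $\iota\colon P^\bullet\to C^\bullet$ such that $\iota\otimes_BE$ is a quasi-isomorphism for every $B$-module $E$.

After discarding acyclic summands, we may assume that the differential of $P^\bullet\otimes_Bk$ vanishes. The rank of $P^i$ is then the dimension of $H^i$ on the closed fiber. We call $P^\bullet$ a *minimal complex* for $C^\bullet$.

**3.2.** By a *neighborhood of order $0$* we mean a smooth proper $B$-scheme $V$ together with a vector bundle $N_V$. An *extension* of a neighborhood $V_{n-1}$ of order $n-1$ is a neighborhood of order $n$ together with an identification of its truncation with $V_{n-1}$. For $n=1$ this includes an identification of the normal bundle with $N_V$.

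Set
$$\mathcal T_1:=T_{V/B}\otimes N_V^\vee,\qquad \mathcal T_n:=\Theta\otimes \operatorname{Sym}^nN_V^\vee\quad(n\ge2),$$
where $\Theta:=\mathcal Der_B(\mathcal O_{V_1},\mathcal O_V)$. These are vector bundles on $V$, and their formation commutes with base change.

**Lemma 3.2.1.** *Extensions of $V_{n-1}$ exist locally. Their sheaf of automorphisms is $\mathcal T_n$, and any two are isomorphic over an affine open set.*

*Proof.* Locally $V_{n-1}=\operatorname{Spec}S[x]/(x)^n$, and $S[x]/(x)^{n+1}$ defines an extension. If $S'$ defines another one, then the map $S[x]\to S[x]/(x)^n$ lifts to $S'$, by smoothness. For $n=1$ we send the $x_i$ to a given basis of $N_V^\vee$. Comparison of associated graded rings shows that the lifting induces an isomorphism $S[x]/(x)^{n+1}\cong S'$.

An automorphism of an extension has the form $1+\delta$, where $\delta$ is a $B$-derivation with values in $I^n=\operatorname{Sym}^nN_V^\vee$. Such a derivation annihilates $I^2$. For $n\ge2$ it is otherwise arbitrary, and for $n=1$ it must annihilate $I$. This gives $\mathcal T_n$.

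The isomorphisms between two extensions thus form a $\mathcal T_n$-torsor, which is trivial over an affine open set. ∎

**Lemma 3.3.** *Let $V_{n-1}$ be a neighborhood of order $n-1$ over a base ring $B$, and let an extension of its closed fiber be given. There are a base ring $B'$, essentially of finite type over $B$, and an extension $G$ of $V_{n-1}\otimes_BB'$ with the given closed fiber, such that the following holds.*

*Let $A'\to A$ be a surjection of artinian base rings over $B$, and let $G'$ be an extension of $V_{n-1}\otimes_BA'$. Then every pair consisting of a $B$-homomorphism $B'\to A$ and an isomorphism of extensions $G\otimes_{B'}A\cong G'\otimes_{A'}A$ lifts to such a pair over $A'$.*

*If $H^1(\mathcal T_n)$ vanishes on the closed fiber, then $B'$ can be taken to be a quotient of $B$.*

*Proof.* Choose extensions over the members of a finite affine cover of $V$, and isomorphisms between them on the overlaps. Let $C^\bullet$ be the Čech complex of $\mathcal T_n$. The failure of the cocycle condition is a cocycle $c\in C^2$.

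By Lemma 3.2.1, the groupoid of extensions of $V_{n-1}\otimes_BA$ is equivalent, naturally in the base ring $A$, to the following groupoid:

- the objects are the $z\in C^1\otimes A$ with $dz=c$;
- the morphisms $z\to z'$ are the $u\in C^0\otimes A$ with $du=z'-z$.

Let $\iota\colon P^\bullet\to C^\bullet$ be a minimal complex. Changing the chosen isomorphisms, we may assume that $c=\iota(o)$ for a cocycle $o\in P^2$. The groupoid defined in the same way by $(P^\bullet,o)$ maps to the preceding one by an equivalence, since $\iota\otimes A$ induces isomorphisms on $H^0$, $H^1$ and $H^2$.

The given extension of the closed fiber corresponds to some $z_0\in P^1\otimes k$. Regard $P^1$ as an affine space over $B$, and let $B'$ be the local ring at $z_0$ of the closed subscheme $dz=o$. Let $G$ correspond to the universal solution.

A pair as in the statement now consists of a solution $z\in P^1\otimes A$ reducing to $z_0$, and an element $u\in P^0\otimes A$ with $du=z'_A-z$, where $z'\in P^1\otimes A'$ represents $G'$. Lift $u$ to $u'\in P^0\otimes A'$. Then $(z'-du',u')$ lifts $(z,u)$.

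Under the last hypothesis $P^1=0$, so $B'$ is a quotient of $B$. ∎

From now on $d\ge2$, and $\mathfrak X$ is a formal neighborhood of $Y$ with ample normal bundle $N$. In characteristic $0$, Serre duality makes $H^i(Y,\mathcal T_n)$ dual to $H^{d-i}(Y,\omega_Y\otimes\Theta^\vee\otimes\operatorname{Sym}^nN)$ for $n\ge2$. By the cohomological characterization of ampleness [H1], there is therefore an $n_0\ge2$ such that
$$H^0(Y,\mathcal T_n)=H^1(Y,\mathcal T_n)=0\qquad(n\ge n_0).\tag{3.3.1}$$

**Proposition 3.4.** *There are a base ring $B$, essentially of finite type over $k$, a smooth projective $B$-scheme $V$, and a formal neighborhood $V\subset\mathfrak V$ with closed fiber $Y\subset\mathfrak X$, having the following property.*

*Let $A'\to A$ be a surjection of artinian base rings, and let $W\subset\mathfrak W$ be a formal neighborhood of a smooth proper $A'$-scheme. Then every pair consisting of a homomorphism $\varphi\colon B\to A$ and an isomorphism*
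$$\alpha\colon(V\subset\mathfrak V)\otimes_BA\xrightarrow{\ \sim\ }(W\subset\mathfrak W)\otimes_{A'}A$$
*lifts to such a pair over $A'$.*

*Proof.* Smooth proper families equipped with a vector bundle whose determinant is relatively ample form an algebraic stack, locally of finite type over $k$. This follows from the algebraicity of the stacks of polarized proper schemes and of coherent sheaves [St]. Choose a smooth chart of this stack through $(Y,N)$, and let $B_0$ be its local ring there. It carries a neighborhood of order $0$. Smoothness of the chart is the required lifting property at that order.

Apply Lemma 3.3 repeatedly, using the truncations of $\mathfrak X$ on the closed fiber. We get base rings
$$B_0\to B_1\to B_2\to\cdots,$$
all essentially of finite type over $k$, with a neighborhood of order $n$ over $B_n$ extending the preceding one.

By (3.3.1), we can take $B_{n-1}\to B_n$ to be surjective for $n\ge n_0$. Since $B_{n_0}$ is noetherian, these maps are isomorphisms for all large $n$. Let $B$ be the stable value. It carries compatible neighborhoods of all orders, and these define $\mathfrak V$.

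Given $(\varphi,\alpha)$, lift its truncation of order $0$. Lemma 3.3 then gives, by induction, liftings $(\varphi'_n,\alpha'_n)$ of its truncations of order $n$, each extending the one before. For large $n$ the maps $\varphi'_n\colon B\to A'$ coincide, and the $\alpha'_n$ define the required isomorphism. ∎

## 4. The Lie algebroid of a free neighborhood.

Fix $B$ and $V\subset\mathfrak V$ as in Proposition 3.4, and let $I$ be the ideal of $V$. Paragraph 4.1 corepresents the derivations of $\mathfrak V$. Paragraphs 4.2 and 4.3 produce the Lie algebroid and its frame, and 4.4 completes the proof of Theorem 1.

**4.1.** For a finite $B$-module $E$, let $D(E)$ be the module of $k$-derivations
$$\xi\colon\mathcal O_{\mathfrak V}\to\mathcal O_{\mathfrak V}\otimes_BE\qquad\text{such that }\xi(B)\subset E.$$
These derivations are *not* required to preserve $I$.

**Proposition 4.1.1.** *There is a finite $B$-module $Q$ with a functorial isomorphism $D(E)\cong\operatorname{Hom}_B(Q,E)$. Moreover, there is an exact sequence*
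$$0\to H^0(\mathfrak X,T_{\mathfrak X})\to D(k)\to\operatorname{Der}_k(B,k)\to H^1(\mathfrak X,T_{\mathfrak X}).$$

*Proof.* Set $T:=T_{\mathfrak V/B}$ and $\Omega:=\Omega_{B/k}$, a finite $B$-module. Cover $\mathfrak V$ by finitely many open sets $U_i=\operatorname{Spf}S_i[[x]]$, and let $C^\bullet$ be the Čech complex of $T$.

As $S_i$ is smooth over $B$, the universal derivation $B\to\Omega$ extends to $S_i$. It then extends coefficientwise to a derivation $\delta_i\colon\mathcal O_{U_i}\to\mathcal O_{U_i}\otimes_B\Omega$. The differences $\delta_j-\delta_i$ form a cocycle $\kappa\in C^1\otimes\Omega$.

An element of $D(E)$ restricts on $B$ to some $v\in\operatorname{Hom}_B(\Omega,E)$, and on $U_i$ it differs from $v\circ\delta_i$ by a section of $T\otimes E$. Hence
$$D(E)=\{(v,u)\in\operatorname{Hom}_B(\Omega,E)\oplus(C^0\otimes E)\mid du=v(\kappa)\}.\tag{4.1.2}$$
For $E=k$ this gives the exact sequence.

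Let $C_n^\bullet$ be the Čech complex of the $B$-flat sheaf $T/I^{n+1}T$. Define $D_n(E)$ by (4.1.2), with $C_n^\bullet$ in place of $C^\bullet$. Since $E$ is finite, $D(E)=\varprojlim D_n(E)$.

For $n\ge2$ the kernel of the surjection $C_n^\bullet\otimes E\to C_{n-1}^\bullet\otimes E$ is the Čech complex of $\mathcal T_n\otimes E$. For $n\ge n_0$ this kernel has no cohomology in degrees $0$ and $1$, by (3.3.1) and 3.1. So $D_n(E)\to D_{n-1}(E)$ is bijective for such $n$, and $D=D_{n_0}$.

Now take a minimal complex $\iota\colon P^\bullet\to C_{n_0}^\bullet$. Write the image of $\kappa$ as $\iota(\lambda)+dw$, with $\lambda\in P^1\otimes\Omega$ a cocycle and $w\in C^0_{n_0}\otimes\Omega$. Since $\iota\otimes E$ is a quasi-isomorphism, the map $(v,u)\mapsto(v,\iota u+v(w))$ is a bijection from
$$\{(v,u)\in\operatorname{Hom}_B(\Omega,E)\oplus(P^0\otimes E)\mid du=v(\lambda)\}$$
to $D_{n_0}(E)$. The displayed module is $\operatorname{Hom}_B(Q,E)$, where $Q$ is the cokernel of
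$$(\lambda,-d^\vee)\colon(P^1)^\vee\to\Omega\oplus(P^0)^\vee.\qquad∎$$

**4.2.** *For the rest of this section, $Y$ is free in $\mathfrak X$.*

For an artinian base ring $A$, let $\Lambda(A)$ be the set of homomorphisms of sheaves of $k$-algebras
$$\psi\colon\mathcal O_{\mathfrak V}\to\mathcal O_{\mathfrak X}\otimes_kA$$
which lift the restriction map $\mathcal O_{\mathfrak V}\to\mathcal O_{\mathfrak X}$ and satisfy $\psi(B)\subset A$. Here $\mathcal O_{\mathfrak X}$ is regarded as a sheaf on $V$ supported on $Y$.

Such a $\psi$ maps $I$ into an ideal of definition, so it is continuous. It makes $A$ a finite $B$-algebra, and induces an isomorphism
$$\mathcal O_{\mathfrak V}\otimes_BA\xrightarrow{\ \sim\ }\mathcal O_{\mathfrak X}\otimes_kA.\tag{4.2.1}$$
Indeed, this map is an isomorphism modulo the nilpotent maximal ideal of $A$, and its target is $A$-flat.

Under (4.2.1), $V\otimes_BA$ corresponds to an element of $\operatorname{Hilb}(A)$. We thus have a morphism of functors $\Lambda\to\operatorname{Hilb}$.

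Let $E$ be a finite $A$-module. The liftings of $\psi$ to the trivial square-zero extension $A\oplus E$ are the maps $\psi+\xi$, where $\xi$ is a derivation into $\mathcal O_{\mathfrak X}\otimes_kE$ with $\xi(B)\subset E$. By (4.2.1), *these liftings are parametrized by $D(E)$.*

In particular $\Lambda(k[\varepsilon])=D(k)$. Up to sign, the map to $\operatorname{Hilb}(k[\varepsilon])=H^0(Y,N)$ sends $\xi$ to the homomorphism $f\mapsto\xi(f)|_Y$ $(f\in I)$.

**Lemma 4.2.2.** *The functor $\Lambda$ is pro-represented by a power series ring $R=k[[t_1,\dots,t_s]]$, and the map $D(k)\to H^0(Y,N)$ is surjective.*

*Proof.* By its definition, $\Lambda$ commutes with fiber products and $\Lambda(k)$ is a point. Its tangent space $D(k)$ is finite-dimensional by Proposition 4.1.1. So $\Lambda$ is pro-represented by a complete noetherian local ring $R$ [Sc, Theorem 2.11].

Let $A'\to A$ be surjective, let $\psi\in\Lambda(A)$, and let $W'\in\operatorname{Hilb}(A')$ lift the image of $\psi$. Apply Proposition 3.4 to $W'\subset\mathfrak X\otimes_kA'$ and the isomorphism (4.2.1). It yields a lifting $\psi'\in\Lambda(A')$ of $\psi$ with image $W'$.

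For $k[\varepsilon]\to k$ this proves the second assertion. Since $Y$ is free, a lifting $W'$ always exists. Hence $\Lambda(A')\to\Lambda(A)$ is always surjective, and $R$ is a power series ring. ∎

**4.3.** Let $\Psi\colon\mathcal O_{\mathfrak V}\to\mathcal O_{\mathfrak X}[[t]]$ be the universal homomorphism, and $\Phi\colon B\to R$ its restriction. Derivations of $R$ act $\mathcal O_{\mathfrak X}$-linearly on $\mathcal O_{\mathfrak X}[[t]]$.

For an $R$-module $E$ of finite length, the description of liftings in 4.2 gives a functorial bijection
$$\operatorname{Der}_k(R,E)\xrightarrow{\ \sim\ }D(E)=\operatorname{Hom}_R(Q\otimes_BR,E),\qquad\delta\mapsto\delta\circ\Psi.\tag{4.3.1}$$
The left side is $E^s$. It follows that $Q\otimes_BR/(t)^n$ is free of rank $s$ over $R/(t)^n$ for every $n$, and so $Q\otimes_BR$ is free of rank $s$. Passing to the limit in (4.3.1), we get
$$\operatorname{Der}_kR\cong\operatorname{Hom}_B(Q,R).\tag{4.3.2}$$

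Set $\bar B:=\Phi(B)\subset R$. This is a local domain, essentially of finite type over $k$. Let $\bar V\subset\bar{\mathfrak V}$ be the base change of $V\subset\mathfrak V$ to $\bar B$, with ideal $\bar I$. The map $\Psi$ factors through a map $\bar\Psi\colon\mathcal O_{\bar{\mathfrak V}}\to\mathcal O_{\mathfrak X}[[t]]$. Set
$$\mathfrak g:=D(\bar B)=\operatorname{Hom}_B(Q,\bar B).$$
For $\xi\in\mathfrak g$, let $\tilde\xi$ be the derivation of $R$ which corresponds to it under (4.3.2).

**Proposition 4.3.3.**

(a) *The $\bar B$-module $\mathfrak g$ is free of rank $s$. Moreover $\mathfrak g\otimes_{\bar B}k=D(k)$, and $\xi\mapsto\tilde\xi$ induces an isomorphism $R\otimes_{\bar B}\mathfrak g\cong\operatorname{Der}_kR$.*

(b) *$\mathfrak g$ is the Lie algebra of all $k$-derivations of $\mathcal O_{\bar{\mathfrak V}}$ which preserve $\bar B$. The map $\xi\mapsto\tilde\xi$ preserves brackets, and*
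$$\tilde\xi\circ\bar\Psi=\bar\Psi\circ\xi.\tag{4.3.4}$$

(c) *The ring $\bar B$ is regular.*

*Proof.* (a) Since $Q\otimes_BR$ is free of rank $s$, the module $Q\otimes_B\bar B$ is generated by $s$ elements. Since $\bar B\to R$ is injective, it also has rank $s$ over the fraction field of $\bar B$. It is therefore free of rank $s$. The assertions follow by dualizing and using (4.3.2).

(b) Apply the functoriality of $D$ to the maps $\bar B\to R/(t)^n$. By (4.3.1), $\tilde\xi$ is the unique derivation of $R$ such that $\tilde\xi\circ\Psi=\bar\Psi\circ\xi$.

For $b\in B$ this equation reads $\tilde\xi(\Phi b)=\xi(b)$ in $\bar B\subset R$. So $\xi$ annihilates $\ker\Phi$. By the Leibniz rule it also annihilates $(\ker\Phi)\mathcal O_{\mathfrak V}$, and hence descends to a derivation of $\mathcal O_{\bar{\mathfrak V}}$ preserving $\bar B$. Conversely, every such derivation defines an element of $D(\bar B)$.

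This proves the first assertion and (4.3.4). Since (4.3.4) characterizes $\tilde\xi$, brackets are preserved.

(c) Let $\mathfrak a\subset\bar B$ be a nonzero ideal stable under all $k$-derivations of $\bar B$. By (a) and (b), the nonzero ideal $\mathfrak aR$ is stable under all the $\partial/\partial t_i$. So $\mathfrak aR=R$, whence $\mathfrak a=\bar B$.

By Seidenberg [Se], in a domain essentially of finite type over a field of characteristic $0$, the radical ideal of the singular locus is stable under all derivations. This ideal is nonzero, so it is the unit ideal. ∎

**4.4.** (Proof of Theorem 1.) By Proposition 4.3.3, $\bar B$ is the local ring of a smooth affine variety $M$ at a closed point $m$, and $\mathfrak g$ is a Lie algebroid over $\bar B$ with frame $R$. The assertions about the anchor follow from the equality $\mathfrak g\otimes k=D(k)$ and the exact sequence of Proposition 4.1.1, since $T_mM=\operatorname{Der}_k(\bar B,k)$ is a subspace of $\operatorname{Der}_k(B,k)$.

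We construct the rest of the model over $\bar B$, with $Z=\bar V$. As the data are finitely presented, they then extend over $M$ after $M$ is shrunk. Fix a basis $\xi_1,\dots,\xi_s$ of $\mathfrak g$.

1\. *The subbundle $\mathcal F$.* For $\xi\in\mathfrak g$, the map $f\mapsto\xi(f)\bmod\bar I$ is $\mathcal O_{\bar V}$-linear on $\bar I/\bar I^2$. This defines a homomorphism
$$\rho\colon\mathcal O_{\bar V}\otimes_{\bar B}\mathfrak g\to N_{\bar V}.$$
It is surjective on the closed fiber, because $D(k)\to H^0(Y,N)$ is surjective and $N$ is globally generated. Hence it is surjective, $\bar V$ being proper over the local ring $\bar B$. Let $\mathcal F$ be its kernel, a subbundle.

A section $\sigma=\sum h_i\xi_i$ of $\mathcal F$ gives a derivation $\mathcal O_{\bar{\mathfrak V}}\to\mathcal O_{\bar V}$ which annihilates $\bar I$, and so a derivation $\partial_\sigma$ of $\mathcal O_{\bar V}$. We embed $\mathcal F$ in $\mathcal H$ by $\sigma\mapsto(\partial_\sigma,\sigma)$.

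Let $\sigma,\sigma'$ be two sections of $\mathcal F$. Lift their coefficients locally to $\mathcal O_{\bar{\mathfrak V}}$. We get two derivations of $\mathcal O_{\bar{\mathfrak V}}$ which preserve $\bar I$. Their commutator also preserves $\bar I$, and induces $[\partial_\sigma,\partial_{\sigma'}]$ on $\mathcal O_{\bar V}$. Expanding the commutator by the Leibniz rule and reducing its coefficients modulo $\bar I$ gives the second component of (1.2.1). So $\mathcal F$ is closed under the bracket, and we have an algebraic model.

2\. *The map $\mathfrak Z\to\mathfrak X$.* The isomorphisms (4.2.1), for $A=R/(t)^n$, identify
$$\mathcal O_{\mathfrak Z}=\mathcal O_{\mathfrak X}[[t]]/J,$$
where $J$ is the ideal generated by $\bar\Psi(\bar I)$. Let $e\colon\mathcal O_{\mathfrak X}\to\mathcal O_{\mathfrak Z}$ be the resulting homomorphism.

Both $\mathfrak X$ and $\mathfrak Z$ are formal neighborhoods of $Y$. Expanding $\bar\Psi(f)$ to first order in $t$, for $f\in\bar I$, shows that the map of normal bundles induced by $e$ is
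$$-\rho|_Y\colon\mathcal O_Y\otimes D(k)\to N,$$
which is surjective. Locally, then, we can choose functions $u_1,\dots,u_{s-r}$ on $\mathfrak Z$, vanishing on $Y$, whose classes complete a basis of $N^\vee$ to a basis of the conormal bundle of $Y$ in $\mathfrak Z$. Comparison of associated graded rings gives
$$\mathcal O_{\mathfrak Z}=\mathcal O_{\mathfrak X}[[u_1,\dots,u_{s-r}]].\tag{4.4.1}$$

Let $\mathcal K$ be the sheaf of derivations of $\mathcal O_{\mathfrak Z}$ which annihilate $e(\mathcal O_{\mathfrak X})$. It is spanned by the $\partial/\partial u_j$. Since the characteristic is $0$, its sheaf of first integrals is $\mathcal O_{\mathfrak X}$.

3\. *$\mathcal K$ is generated by $\mathcal F$.* By Proposition 4.3.3(a), a derivation $\mathcal O_{\mathfrak X}[[t]]\to\mathcal O_{\mathfrak Z}$ which annihilates $\mathcal O_{\mathfrak X}$ is uniquely of the form $\sum h_i\tilde\xi_i$, with $h_i\in\mathcal O_{\mathfrak Z}$. It defines a section of $\mathcal K$ exactly when it annihilates $\bar\Psi(\bar I)$. By (4.3.4), this means that
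$$\sum h_i\,\rho(\xi_i)=0\quad\text{in }\ \mathcal O_{\mathfrak Z}\otimes N_{\bar V}.$$

As $\rho$ is a surjection of vector bundles, its kernel commutes with pullback. So $\mathcal K$ is generated by the derivations $\sum h_i\tilde\xi_i$ for which $\sigma=\sum h_i\xi_i$ is a section of $\mathcal F$. By (4.3.4) again, such a derivation acts on $\mathcal O_{\bar V}$ as $\partial_\sigma$. It is therefore the derivation (1.2.3) attached to $(\partial_\sigma,\sigma)$.

Thus the realization of the model is $\mathfrak X$. ∎

## 5. Convergence.

We show that a frame is determined by its Lie algebroid and is analytic in exponential coordinates. The argument is the classical one for Lie groups. Theorem 2 then follows from the theorem of Frobenius.

**Lemma 5.1.** *A frame for $(\mathfrak g,m)$ is unique up to isomorphism. If $k=\mathbb C$, there are coordinates on $R$ in which the series $\Phi(f)$, for $f\in\mathcal O(M)$, and the coefficients of the $\tilde\xi_i$ all converge.*

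*Proof.* Let $\tau_1,\dots,\tau_s$ be indeterminates. By the Leibniz rule,
$$\operatorname{ex}\colon R\to k[[\tau]],\qquad g\longmapsto\sum_{n\ge0}\frac1{n!}\Bigl(\bigl(\textstyle\sum_i\tau_i\tilde\xi_i\bigr)^ng\Bigr)(0)$$
is a local ring homomorphism. It is bijective on cotangent spaces, because the $\tilde\xi_i$ form a basis of $\operatorname{Der}_kR$. So it is an isomorphism, and we use it to identify $R$ with $k[[\tau]]$.

For $f\in\mathcal O(M)$ we then have
$$\Phi(f)=\sum_{n\ge0}\frac1{n!}\Bigl(\bigl(\textstyle\sum_i\tau_i\xi_i\bigr)^nf\Bigr)(m),$$
which depends only on $(\mathfrak g,m)$ and the chosen basis. Over $\mathbb C$ it is the Taylor series of the value of $f$ at the point reached from $m$ by following the vector field $\sum\tau_i\xi_i$ for time $1$. So it converges.

Write $\partial_j:=\partial/\partial\tau_j$, and let $\mathsf E:=\sum\tau_j\partial_j$ be the Euler field. The definition of $\operatorname{ex}$ gives $\mathsf E(\operatorname{ex}g)=\sum\tau_i\operatorname{ex}(\tilde\xi_ig)$. Under our identification this says that
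$$\mathsf E=\sum_i\tau_i\tilde\xi_i.$$

Let $[\xi_h,\xi_i]=\sum_lc^l_{hi}\xi_l$, and write $\partial_j=\sum_ha_{hj}\tilde\xi_h$ with an invertible matrix $a$ over $R$. Then
$$\partial_j=[\partial_j,\mathsf E]=\tilde\xi_j+\sum_i\tau_i[\partial_j,\tilde\xi_i]=\tilde\xi_j+\sum_{h,i,l}\tau_i\Phi(c^l_{hi})a_{hj}\,\tilde\xi_l-\sum_l\mathsf E(a_{lj})\,\tilde\xi_l.$$
With $\Gamma_{lh}:=\sum_i\tau_i\Phi(c^l_{hi})$, this is the matrix equation $a+\mathsf E(a)=1+\Gamma a$. In homogeneous components it reads
$$a_{(0)}=1,\qquad(n+1)\,a_{(n)}=\sum_{q=1}^n\Gamma_{(q)}\,a_{(n-q)}\quad(n\ge1).$$
So $a$ is determined, and with it the $\tilde\xi_i$. This proves uniqueness.

Over $\mathbb C$, norm a matrix polynomial by the sum of the operator norms of its coefficients. The series $\gamma(z):=\sum_{q\ge1}\|\Gamma_{(q)}\|z^q$ converges near $0$. The recursion shows that $\sum\|a_{(n)}\|z^n$ is majorized by $1/(1-\gamma(z))$. Hence $a$ converges, and so does $a^{-1}$. ∎

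**5.2.** (Proof of Theorem 2.) Take the model and frame of §4. By Lemma 5.1, the frame is the completion of a holomorphic map $U\to M$, with $U$ a small ball about $0\in\mathbb C^s$, together with holomorphic vector fields $\tilde\xi_i$ trivializing $T_U$.

Set $\mathcal Z:=Z^{\rm an}\times_MU$. This is a complex manifold containing $Y$, and its completion along $Y$ is the analytification of $\mathfrak Z$. Formula (1.2.3) identifies the pullback of $\mathcal H$ with $T_{\mathcal Z}$, compatibly with brackets. So $\mathcal F$ defines a regular holomorphic foliation on $\mathcal Z$. Since $\mathcal F$ projects isomorphically onto a subbundle of $p^*\mathfrak g$, it meets $T_Y$ in $0$ at every point of $Y$.

Using a tubular neighborhood, choose a $C^\infty$ submanifold $X\subset\mathcal Z$ containing $Y$ whose tangent spaces along $Y$ are complementary to the foliation. After shrinking $X$, this holds at all of its points. The local holomorphic submersions which define the foliation restrict to charts on $X$, with holomorphic transition maps. So $X$ is a complex manifold containing $Y$ as a complex submanifold, and $\mathcal O_X|_Y$ is the sheaf of germs of holomorphic first integrals at points of $Y$.

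It remains to compare completions. Let $\widehat{\mathcal O}$ be the completion of $\mathcal O_{\mathcal Z}$ along $Y$. Near a point of $Y$, the manifold $\mathcal Z$ is the product of an open subset of $X$ with a polydisc, in such a way that the polydiscs are the leaves and $Y$ lies in $X\times\{0\}$. Hence the first integrals in $\widehat{\mathcal O}$ form the completion of $\mathcal O_X$ along $Y$.

By (4.4.1) and step 3 of 4.4, these first integrals also form the structure sheaf of the analytification of $\mathfrak X$. Both identifications respect the maps to $\mathcal O_Y$. So the analytification of $\mathfrak X$ is the completion of $X$ along $Y$. ∎
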